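\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cl}{\mathrm c}\newcommand{\qu}{\mathrm q}
\newcommand{\tr}{\operatorname{Tr}}\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Almost Sure Asymptotics of\\ Random Time-Dependent Quantum Walks}
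\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum walks on $\Z^d$ whose coin is redrawn independently at each time step. Joye proved that, under a spectral assumption, the position distribution averaged over the coins is diffusive. We remove both the assumption and the average. For every coin law and every initial state, either the spreading is almost surely ballistic, or the diffusively rescaled distribution is almost surely asymptotic to a mixture of Gaussians with deterministic covariances and with centers given by a finite dimensional martingale. In the second case it converges in law to an explicit random measure, and we give a necessary and sufficient condition for almost sure convergence. In particular, the convergence is almost sure unless all coins permute the summands of a common nontrivial orthogonal decomposition of the coin space. We determine the exceptions for the two state walk on $\Z$, and extend the limit theorems to Markovian coins.
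\end{abstract}

\section{Introduction}

A quantum walk on $\Z^d$ is a discrete time unitary dynamics for a particle with internal state in $\C^N$. In the standard model, each step rotates the internal state by a unitary \emph{coin} and then translates its component $\tau$ by a vector $r(\tau)$. Measuring the position at time $n$ produces a random vector $X_n$ with law $W(n)$. For a constant coin, $X_n/n$ has a limit law \cite{Ko,GJS}. If the coins form an i.i.d.\ sequence, the law $W^\omega(n)$ itself depends on the realization $\omega$.

Let $\overline r$ be the mean of the $r(\tau)$ and let $\nu_n^\omega$ be the law of $(X_n-n\overline r)/\sqrt n$ under $W^\omega(n)$. The main theorem of Joye \cite[Section 3]{J} concerns the average of $\nu_n^\omega$. It rests on Assumption S: at every momentum $k$, the averaged one step map has $1$ as its only eigenvalue of modulus one, and this eigenvalue is simple. For a walker started at the origin, the characteristic functions then satisfy
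\begin{equation}\label{joye}
\E\,\hat\nu_n^\omega(y)\longrightarrow\int_{\T^d}e^{-\frac12\langle y|\D(k)y\rangle}\,dk ,
\end{equation}
and the averaged moments converge. Individual realizations are treated in \cite{J} for permutation coins. There the limit is random, so almost sure convergence can fail.

\medskip
In this paper we find the behavior of almost every realization, for an arbitrary coin law and an arbitrary initial density matrix. Here is an informal account.

In Section \ref{rand} we attach three objects to the coin law: a velocity $V(k)$, a quadratic form $\D_k(y)=\D^\cl_k(y)+\D^\qu_k(y)$ split into a classical and a quantum part, and a martingale $Z_n(k)$ in a finite dimensional space of functions of $k$. All three are matrix valued. The key fact, Proposition \ref{rigid}, implies that at fixed $k$ they all commute.

Section \ref{diff} contains the main result, Theorem \ref{main}. Almost surely, $X_n/n$ converges in law to the distribution of $V$ in the initial state. If this is not a point mass, there is no diffusive limit. If it is the point mass at $v$, we center at $nv$ and obtain
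\begin{equation}\label{informal}
\hat\nu_n^\omega(y)-\int_{\T^d}\tr\Big(\rho(k)\,e^{iyZ_n(k)/\sqrt n-\frac12\D_k^\qu(y)}\Big)dk\longrightarrow0\qquad\text{almost surely,}
\end{equation}
where $\rho(k)$ is the momentum density of the initial state. The error decays like a power of $n$ for finitely supported states. It follows that $\nu_n^\omega$ converges in law as a random measure, and that the analogue of \eqref{joye} holds whenever the spreading is not ballistic.

In Section \ref{as} we show that $\nu_n^\omega$ converges almost surely if $\D^\cl_k(y)\rho(k)\equiv0$, and diverges almost surely otherwise. The first case occurs as soon as the coins do not all permute the summands of one nontrivial orthogonal decomposition of $\C^N$. Thus, for generic coins, the expectation in \eqref{joye} can be dropped. Under a condition implied by S, \eqref{informal} extends to all moments. Section \ref{ex} treats $d=1$, $N=2$. It exhibits a randomly dilated Konno law as a diffusive limit, and also an almost sure limit with infinite mean, which shows that the statement on moments needs some hypothesis. Section \ref{mark} deals with Markovian coins.

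\medskip
We turn to earlier work. Averaged diffusion was obtained for special coin laws in \cite{KBH,JM}. Ahlbrecht, Vogts, Werner and Werner \cite{AVWW} proved it for Markovian steps under spectral assumptions, and studied examples in which these fail. Hamza and Joye \cite{HJ} extended \cite{J} to spatially periodic Markovian coins and added large deviation estimates, and \cite{ACM} treats coins that are independent in space and time. These results concern averages, apart from the permutation models of \cite{J,HJ}. Nearly Gaussian profiles are seen in simulations with Haar distributed coins \cite{Q}, but we know of no earlier almost sure central limit theorem for these walks.

Several ideas below come from other subjects. We use Gordin's martingale decomposition \cite{G}, Weil's observation that the derivative of a family of representations is a cocycle \cite{W}, and the comparison of two copies of the system in one environment, familiar from random media \cite{BS}. Our splitting of $\D$ is the counterpart of the splitting of a harmonic cocycle into finite dimensional and weakly mixing parts, with which Erschler and Ozawa \cite{EO} found the limit law of the norm of a cocycle along a symmetric random walk. Here that norm corresponds to a second moment of $X_n$. The full distribution involves a time ordered product of matrices, and Proposition \ref{rigid} is what allows us to evaluate it.

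\section{General Setup}

We identify $\C^N\otimes l^2(\Z^d)$ with $L^2(\T^d;\C^N)$ through $\hat\psi(k)=\sum_xe^{ikx}\psi(x)$, where $\T^d$ carries the normalized measure $dk$. For a $d$-tuple $A$ of numbers or matrices we write $yA=\sum_iy_iA_i$. The space $M_N$ of complex $N\times N$ matrices has the scalar product $\tr(x^*x')$. Hilbert space norms are denoted by $|\cdot|$ and operator norms by $\|\cdot\|$.

A \emph{step} is a trigonometric polynomial $U:\T^d\to U(N)$, acting by multiplication. The walk is \emph{coined} if its steps have the form
\[
U(k)=S(k)C,\qquad S(k)=\operatorname{diag}\big(e^{ikr(\tau)}\big)_{\tau=1}^N,\quad C\in U(N),
\]
with fixed $r(\tau)\in\Z^d$. We then set $\overline r=\frac1N\sum_\tau r(\tau)$. The model of \cite{J} is the coined walk with $N=2d$.

Given steps $U_1,U_2,\dots$, let $J_n=U_n\cdots U_1$ and $J_0=1$. Write the initial density matrix as $\rho_0=\sum_l|\psi_l\rangle\langle\psi_l|$ with $\sum_l|\psi_l|^2=1$, and put $\rho(k)=\sum_l|\hat\psi_l(k)\rangle\langle\hat\psi_l(k)|$. This function is nonnegative and integrable. The characteristic function of $X_n$ is
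\begin{equation}\label{char}
\Phi_n(\eta)=\sum_l\int\big\langle\hat\psi_l(k)\big|J_n(k)^*J_n(k+\eta)\hat\psi_l(k+\eta)\big\rangle\,dk .
\end{equation}

\begin{lem}\label{init}
As $\eta\to0$ in $\R^d$, uniformly in $n$ and in the steps,
\[
\Phi_n(\eta)=\int\tr\big(\rho(k)J_n(k)^*J_n(k+\eta)\big)dk+o(1).
\]
If $\rho_0$ is supported on finitely many sites, then $\rho$ is bounded and the error is $O(|\eta|)$.
\end{lem}
\begin{proof}
The error is at most $\sum_l|\psi_l|\,|(e^{i\eta X}-1)\psi_l|$, where $X$ is the position operator.
\end{proof}

Without a spectral gap, the quantities we need may be singular at some momenta. We control this algebraically. Call a matrix function on a torus \emph{rational} if there are a matrix trigonometric polynomial $B$ and a nonzero scalar one $\chi$ such that the function equals $B/\chi$ on $\{\chi\ne0\}$. Sums, products, adjoints and, when they exist, inverses of rational functions are rational.

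\begin{lem}\label{rat}
(i) If $B(k)$ is rational, so is the orthogonal projector onto $\ker B(k)$.

(ii) If $\chi$ is a nonzero trigonometric polynomial, then $|\chi|^{-\alpha}$ is integrable for all small $\alpha>0$.
\end{lem}
\begin{proof}
(i) Write $\det(t-B(k)^*B(k))=t^mp(k,t)$, where $p$ is a polynomial in $t$ with rational coefficients and $p(\cdot,0)\not\equiv0$. Where $p(k,0)\neq0$, the projector is $p(k,B^*B)/p(k,0)$.

(ii) Let $k=(k',t)$ with $t\in\T$. Factorizing in $e^{it}$ gives $|\chi(k)|=|\chi_0(k')|\prod_{j\le m}|e^{it}-z_j(k')|$ wherever the leading coefficient $\chi_0(k')$ is nonzero. Since $\sup_{z\in\C}\int|e^{it}-z|^{-\beta}dt<\infty$ for $0<\beta<1$, H\"older's inequality gives $\int|\chi|^{-\alpha}dt\le c|\chi_0(k')|^{-\alpha}$ if $m\alpha<1$. Conclude by induction on the number of variables.
\end{proof}

\section{Random Framework}\label{rand}

Until Section \ref{mark}, the steps $U_j$ are i.i.d.\ and of bounded degree. This covers coined walks with any coin law, and also random bounded jump functions. The support $\Sigma$ of their law is compact. We write $\cF_j$ for the $\sigma$-algebra generated by $U_1,\dots,U_j$, and $\|\cdot\|_p$ for the norm of $L^p(\P)$.

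We use two standard facts about martingale differences $d_j$ in a Euclidean space. The first is Burkholder's inequality $\|\sum d_j\|_p\le c_p\|(\sum|d_j|^2)^{1/2}\|_p$ for $p\geq2$ \cite{HH}. The second is the invariance principle \cite[Theorem 7.1.4]{EK}: if the $d_j$ are uniformly bounded and $\frac1n\sum_{j\le n}\E(d_j\otimes d_j|\cF_{j-1})$ converges in probability to a constant $\Xi$, then $n^{-1/2}\sum_{j\le nt}d_j$ converges in law to a Brownian motion with covariance $\Xi$.

\subsection{Spectral properties}

By a \emph{representation} we mean a continuous map $\sigma$ from $\Sigma$ to the unitary or orthogonal group of a finite dimensional space. It defines a representation of the free group over $\Sigma$, so complete reducibility and Schur's lemma apply. We set $\sigma^{(j)}=\sigma(U_1)\cdots\sigma(U_j)$.

\begin{lem}\label{erg}
Let $T=\E\sigma(U)$ and let $P$ be the orthogonal projector onto the invariant vectors of $\sigma$. Then $\ker(1-T)=\operatorname{Ran}P$, $\operatorname{Ran}(1-T)=\ker P$, and $G=(1-T+P)^{-1}$ exists. The maps $P$ and $G$ preserve every invariant subspace. For any vector $x$, with $u=G(x-Px)$,
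\begin{align}
\sigma^{(j-1)}x&=Px+\sigma^{(j-1)}u-\sigma^{(j)}u+\sigma^{(j-1)}(\sigma(U_j)-T)u,\label{gordin}\\
\Big|\sum_{j=0}^{L-1}T^j(x-Px)\Big|&\le\min(L,2\|G\|)\,|x|.\label{cesaro}
\end{align}
In particular $\frac1n\sum_{j\le n}\sigma^{(j-1)}x\to Px$ in $L^2(\P)$.
\end{lem}
\begin{proof}
We have $\E|\sigma(U)x-x|^2=2\operatorname{Re}\langle x|(1-T)x\rangle$. So the fixed vectors of $T$, and those of $T^*$, are exactly the invariant vectors. This gives the first assertions. The orthogonal projector onto an invariant subspace commutes with $T$ and $P$, hence with $G$. Finally $(1-T)u=x-Px$, which gives \eqref{gordin} and \eqref{cesaro}. The last term of \eqref{gordin} is a bounded martingale difference, and the convergence follows.
\end{proof}

The representations that govern the walk are
\[
\pi_k(U)x=U(k)^*xU(k),\qquad x\in M_N,
\]
for which $\pi_k^{(j)}x=J_j(k)^*xJ_j(k)$. Let $T_k,P_k,G_k$ be the associated operators. They are rational in $k$ by Lemma \ref{rat}. The range $\cC_k$ of $P_k$ is the algebra of matrices commuting with all $U(k)$, $U\in\Sigma$. Assumption S is a condition on the spectrum of $T_k$, and it forces $\cC_k=\C1$ for every $k$.

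\begin{definition}
An irreducible representation is \emph{persistent} if it occurs in $\pi_k$ for every $k$. Let $\cR_k\subset M_N$ be the sum of the irreducible subspaces of $\pi_k$ of persistent type, and let $\Pi_k$ be the orthogonal projector onto $\cR_k$.
\end{definition}

There are finitely many persistent types, since they all occur in $\pi_0$. Let $\sigma_0$ be the direct sum of one representative of each. The intertwiners from a representation $\sigma$ to $\pi_k$ are the invariant vectors of the representation
\begin{equation}\label{hom}
\theta\mapsto\pi_k(U)\,\theta\,\sigma(U)^{-1}.
\end{equation}
For $\sigma=\sigma_0$, let $\Theta_k$ be the orthogonal projector onto them. It is rational by Lemmas \ref{rat} and \ref{erg}, and $\cR_k$ is spanned by the ranges of $\theta_l(k)=\Theta_ke_l$, where $(e_l)$ is a fixed basis.

\begin{lem}\label{pers}
(i) $\Pi_k$ is rational and preserves every invariant subspace of $\pi_k$. The space $\cR_k$ contains $\cC_k$ and is stable under adjoints and under multiplication by $\cC_k$.

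(ii) For every $k$ and almost every $k'$, the space $\cR_k^\perp\otimes M_N$ is orthogonal to the invariant vectors of $\pi_k\otimes\pi_{k'}$.
\end{lem}
\begin{proof}
(i) The projector $1-\Pi_k$ is the one onto $\ker\sum_l\theta_l\theta_l^*$, so it is rational. Every irreducible subspace lies in $\cR_k$ or in $\cR_k^\perp$, so $\Pi_k$ preserves invariant subspaces. The trivial representation is persistent, and multiplication by an element of $\cC_k$ commutes with $\pi_k$. The antiunitary map $x\mapsto x^*$ also commutes with $\pi_k$. Hence $\pi_k$ is equivalent to its conjugate, conjugates of persistent types are persistent, and $\cR_k^*=\cR_k$.

(ii) Let $T_{\sigma,k}$ be the expectation of \eqref{hom}. An irreducible $\sigma$ occurs in $\pi_{k'}$ if and only if the trigonometric polynomial $\det(1-T_{\sigma,k'})$ vanishes. If $\sigma$ is not persistent, this happens only for a null set of $k'$. So for almost every $k'$, no component of $\cR_k^\perp$ occurs in $\pi_{k'}\simeq\overline{\pi_{k'}}$. By Schur's lemma, the invariant subspace $\cR_k^\perp\otimes M_N$ then has no trivial component.
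\end{proof}

\subsection{Velocity and diffusion matrices}

For $i=1,\dots,d$ and $U\in\Sigma$, define the Hermitian matrices
\begin{equation}\label{defs}
\begin{aligned}
a_i(U,k)&=-iU(k)^*\partial_iU(k), & V_i(k)&=P_k\,\E a_i,\\
h_i(k)&=G_k(\E a_i-V_i),\qquad & b_i(U,k)&=a_i+U^*h_iU-h_i-V_i .
\end{aligned}
\end{equation}
Since $(1-T_k)h_i=\E a_i-V_i$, we have $\E b_i(U,k)=0$. We often omit the argument $k$.

Fix $v\in\R^d$ and let $E(k)$ be the orthogonal projector onto $\bigcap_i\ker(V_i(k)-v_i)$. Choose a common denominator $\chi$ for $P_k,G_k,\Theta_k,\Pi_k$ and $E(k)$, and let $\cO=\{\chi\neq0\}$. This open set has full measure. On it, all these functions and those in \eqref{defs} are smooth. Their derivatives up to any fixed order are bounded by $c|\chi|^{-M}$ for some $c$ and $M$, uniformly in $U\in\Sigma$.

On smooth matrix functions we introduce the derivations $\nabla_ix=-i\partial_ix+[h_i,x]$. Then \eqref{defs} reads
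\begin{equation}\label{nablaU}
\nabla_iU=U\big(V_i+b_i(U)\big).
\end{equation}

\begin{prop}\label{rigid}
For $k\in\cO$ and $U\in\Sigma$, the matrices $V_i(k)$ and $b_i(U,k)$ commute with every element of $\cR_k$. Moreover $\nabla_iE=0$.
\end{prop}
\begin{proof}
By \eqref{nablaU} and the Leibniz rule,
\[
U^*(\nabla_ix)U-\nabla_i(U^*xU)=[V_i+b_i(U),\,U^*xU].
\]
Let $\theta(k)$ be a smooth family of intertwiners from a fixed representation $\sigma$ to $\pi_k$. Apply the identity to $x=\theta\sigma(U)^{-1}e$, with $e$ a constant vector. As $U^*xU=\theta e$, we get
\begin{equation}\label{cob}
\pi_k(U)(\nabla_i\theta)\sigma(U)^{-1}-\nabla_i\theta=\ad\big(V_i+b_i(U)\big)\theta ,
\end{equation}
where $\ad(A)=[A,\cdot\,]$. Taking expectations gives $(T_{\sigma,k}-1)\nabla_i\theta=\ad(V_i)\theta$. The right side is an intertwiner, because $V_i\in\cC_k$. The left side is orthogonal to all intertwiners, by Lemma \ref{erg}. So both sides vanish. By the same lemma $\nabla_i\theta$ is then an intertwiner, and \eqref{cob} gives $\ad(b_i(U))\theta=0$. The choice $\theta=\theta_l$ proves the first claim.

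In particular the $V_i$ lie in the center of $\cC_k$, and so does $E$. Taking $\sigma$ trivial and $\theta=E$ above shows that $\nabla_iE\in\cC_k$. Hence $\nabla_iE=\nabla_i(E^2)=2E\nabla_iE$. Since $1-2E$ is invertible, $\nabla_iE=0$.
\end{proof}

Let $\cR_k'$ be the algebra of matrices commuting with $\cR_k$, and let $\cA_k=\cR_k\cap\cR_k'$. Both spaces are invariant under $\pi_k$ and stable under adjoints. The elements of $\cA_k$ commute with those of $\cR_k'$, and in particular with each other. Both $\Pi_k$ and $P_k$ map $\cR_k'$ into $\cA_k$. Therefore
\[
b^\cl_i:=\Pi_kb_i\in\cA_k,\qquad b_i^\qu:=b_i-b_i^\cl\in\cR_k'\cap\cR_k^\perp .
\]
These matrices are Hermitian and have mean zero. We define the \emph{diffusion forms}
\[
\D_k(y)=P_k\E(yb)^2,\qquad\D^\cl_k(y)=P_k\E(yb^\cl)^2,\qquad\D^\qu_k(y)=P_k\E(yb^\qu)^2 .
\]
They take values in $\cA_k\cap\cC_k$. They are nonnegative for real $y$, since $P_k$ is the Ces\`aro limit of the positivity preserving maps $T_k^j$. For $x\in\cC_k$ we have $(xb_i^\cl)^*\in\cR_k$, hence $\tr(xb_i^\cl b_j^\qu)=0$. Thus $P_k(b^\cl_ib^\qu_j)=0$ and
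\begin{equation}\label{split}
\D_k=\D_k^\cl+\D_k^\qu .
\end{equation}

\subsection{The classical component}

Let $\cZ$ be the real span of the functions $k\mapsto\pi_k(U_1)\cdots\pi_k(U_{j-1})\,b^\cl(U_j,k)$ on $\cO$, for $j\ge1$ and arbitrary $U_1,\dots,U_j\in\Sigma$. For $z\in\cZ$, the value $z(k)$ is a $d$-tuple of Hermitian elements of $\cA_k$. Define the $\cZ$-valued martingale
\begin{equation}\label{Zn}
Z_n(k)=\sum_{j=1}^nJ_{j-1}(k)^*\,b^\cl(U_j,k)\,J_{j-1}(k).
\end{equation}

\begin{lem}\label{clas}
The space $\cZ$ is finite dimensional and $Z_n$ has bounded increments. The process $Z_{[nt]}/\sqrt n$ converges in law to a Brownian motion, whose value $Z$ at $t=1$ has full support in $\cZ$ and satisfies
\[
\E\,(yZ(k))^2=\D^\cl_k(y),\qquad\E\,e^{iyZ(k)}=e^{-\D_k^\cl(y)/2}.
\]
Almost surely, every point of $\cZ$ is a limit point of $Z_n/\sqrt n$.
\end{lem}
\begin{proof}
The restriction of $\pi_k$ to $\cR_k$ is a sum of components of $\sigma_0$. So every linear relation among products $\sigma_0(U_1)\cdots\sigma_0(U_j)$ also holds, for all $k$, among the operators $\pi_k(U_1)\cdots\pi_k(U_j)\Pi_k$. These operator valued functions of $k$ therefore span a finite dimensional space. So do the functions $b(U,\cdot)$, $U\in\Sigma$, because the degrees of the steps are bounded. Hence $\dim\cZ<\infty$.

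Give $\cZ$ the scalar product $\int|\chi|^{2M}\sum_i\tr(z_iz_i')\,dk$, with $M$ large. Then $(\pi(U)z)(k)=\pi_k(U)z(k)$ defines an orthogonal representation $\pi$, and the increments $\pi^{(j-1)}b^\cl(U_j)$ of $Z_n$ are bounded. Lemma \ref{erg}, applied to $\pi\otimes\pi$, verifies the hypothesis of the invariance principle. The covariance $\Xi$ is the projection of $\E(b^\cl\otimes b^\cl)$ onto the invariant tensors.

As an operator on $\cZ$, $\Xi$ commutes with $\pi$, and so does the orthogonal projector $Q$ onto $\ker\Xi$. Thus $0=\tr(Q\Xi)=\E|Qb^\cl(U)|^2$. The invariant subspace $\ker Q$ then contains all $b^\cl(U)$, so it equals $\cZ$. This proves that $Z$ has full support.

Next, $\E(yZ(k))^2=\lim\frac1n\E(yZ_n(k))^2=\lim\frac1n\sum_{j<n}T_k^j\,\E(yb^\cl)^2=\D_k^\cl(y)$. The formula for $\E e^{iyZ(k)}$ follows in a basis that diagonalizes $\cA_k$.

Finally, let $B\subset\cZ$ be an open ball. We have $Z_n=Z_m+\pi^{(m)}Z'_{n-m}$, where $(Z'_n)$ is a copy of $(Z_n)$ independent of $\cF_m$, and the law of $Z$ is invariant under $\pi$. So for every $m$,
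\[
\P(Z_n/\sqrt n\in B\text{ infinitely often}\,|\,\cF_m)\ge\P(Z\in B)>0 .
\]
By L\'evy's zero-one law, the event has probability one. Apply this to a countable base of balls.
\end{proof}

\section{Diffusive Random Dynamics}\label{diff}

\subsection{One step expansion and ballistic limit}

For $0<\epsilon<1$ let $\cO_\epsilon=\{|\chi|\ge\epsilon\}$. We consider $k\in\cO_\epsilon$ and $\eta\in\R^d$ with $|\eta|\le c_0\epsilon$, where $c_0$ is so small that the segment from $k$ to $k+\eta$ stays in $\cO_{\epsilon/2}$. The symbol $O_\epsilon(t)$ denotes a quantity bounded by $c\,\epsilon^{-M}t$, with constants independent of $\epsilon,k,\eta,n$ and $\omega$. The exponent $M\geq1$ may increase finitely many times. It never depends on the parameters $p$ and $R$ used below.

Let $w_s$, $0\le s\le1$, be the deterministic unitary solution of $\dot w_s=iw_s\,\eta h(k+s\eta)$ with $w_0=1$. For a smooth matrix function $x$, set $x^{[s]}=w_s\,x(k+s\eta)\,w_s^*$. This operation is multiplicative, and $\frac d{ds}x^{[s]}=i(\eta\nabla x)^{[s]}$. Put
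\[
K(U)=U(k)^*U^{[1]},\qquad F_j=J_j(k)^*J_j^{[1]} .
\]
Since $w_1=1+O_\epsilon(|\eta|)$, we have
\begin{equation}\label{rec}
F_j=J_{j-1}^*K(U_j)J_{j-1}\,F_{j-1},\qquad F_n=J_n(k)^*J_n(k+\eta)+O_\epsilon(|\eta|).
\end{equation}

\begin{lem}\label{onestep}
The matrix $K(U)$ commutes with $E$, and
\begin{align}
K(U)&=1+i\eta(V+b(U))+O_\epsilon(|\eta|^2),\label{K1}\\
e^{-i\eta v}K(U)E&=\big(e^{i\eta b(U)}+m(U)+O_\epsilon(|\eta|^3)\big)E,\label{K2}
\end{align}
where $m(U)=O_\epsilon(|\eta|^2)$ and $\E m(U)=0$.
\end{lem}
\begin{proof}
By \eqref{nablaU}, $K_s=U(k)^*U^{[s]}$ solves $\dot K_s=iK_s\,\eta(V+b)^{[s]}$ with $K_0=1$. This gives \eqref{K1}. By Proposition \ref{rigid}, $E$ commutes with $U$, $V$ and $b$, and $E^{[s]}=E$. Hence $E$ commutes with $U^{[s]}$, $V^{[s]}$ and $b^{[s]}$, and $V^{[s]}E=vE$. So $\tilde K_s=e^{-is\eta v}K_sE$ solves $\frac d{ds}\tilde K_s=i\tilde K_s\,\eta b^{[s]}$ with $\tilde K_0=E$. Expand its Dyson series to second order and use $b^{[s]}=b+O_\epsilon(|\eta|)$. This gives \eqref{K2} with $m=i\int_0^1\eta(b^{[s]}-b)\,ds$. The mean of $m$ is zero because $\E b$ vanishes at every momentum and $w_s$ is deterministic.
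\end{proof}

Since the $V_i(k)$ commute, there is a probability measure $\lambda$ on $\R^d$ with
\[
\hat\lambda(y)=\int\tr\big(\rho(k)e^{iyV(k)}\big)dk .
\]

\begin{prop}\label{ball}
Almost surely, the law of $X_n/n$ under $W^\omega(n)$ converges weakly to $\lambda$.
\end{prop}
\begin{proof}
Fix $k\in\cO$ and $y\in\R^d$, and let $\eta=y/n$. By \eqref{rec} and \eqref{K1},
\[
F_n-e^{iyV}=\sum_{j=1}^ne^{i(n-j)\eta V}\big(iJ_{j-1}^*\,\eta b(U_j)\,J_{j-1}+O(n^{-2})\big)F_{j-1}.
\]
The main terms are martingale differences of size $O(1/n)$, so $\|F_n-e^{iyV}\|_4=O(n^{-1/2})$. By Borel--Cantelli and Fubini, almost surely $J_n(k)^*J_n(k+y/n)\to e^{iyV(k)}$ for almost all $(k,y)$. Lemma \ref{init} and dominated convergence give $\Phi_n(y/n)\to\hat\lambda(y)$ for almost all $y$. This implies weak convergence, as one sees by testing against Schwartz functions.
\end{proof}

\subsection{Self-averaging of the quantum component}

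We now remove the phase generated by $Z_n$ and show that the remaining randomness disappears upon integration over $k$. Set
\[
\cY_n(k,y)=\Big(e^{-iy(nv+Z_n(k))/\sqrt n}\,J_n(k)^*J_n(k+y/\sqrt n)-e^{-\D_k^\qu(y)/2}\Big)E(k).
\]
Let $T_{k,k'}$ and $G_{k,k'}$ be the operators of Lemma \ref{erg} for $\pi_k\otimes\pi_{k'}$. They are rational on $\T^{2d}$. By Lemma \ref{rat} we can fix $\alpha\in(0,1)$ such that $|\chi|^{-\alpha}$ and $\|G_{k,k'}\|^\alpha$ are integrable.

\begin{prop}\label{key}
There is $\delta>0$ such that, for all $p\ge2$ and $R>0$,
\[
\Big\|\int\tr\big(f(k)\cY_n(k,y)\big)dk\Big\|_p\le c_{p,R}\,n^{-2\delta}
\]
for all $n\geq1$, all real $y$ with $|y|\le R$, and all deterministic measurable $f$ with $\|f(k)\|\le1$.
\end{prop}
\begin{proof}
Let $\eta=y/\sqrt n$ and $k\in\cO_\epsilon$. We choose $\epsilon$ at the end.

\emph{Step 1: a recursion.} Put $Y_j=e^{-i\eta(jv+Z_j)}F_jE$. Then $\|Y_j\|\le1$, $EY_j=Y_j$ and $Y_0=E$. The terms of \eqref{Zn} commute with each other, so \eqref{rec} gives
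\[
Y_j=e^{-i\eta Z_{j-1}}J_{j-1}^*\Big[e^{-i\eta b^\cl(U_j)}e^{-i\eta v}K(U_j)E\Big]J_{j-1}e^{i\eta Z_{j-1}}\,Y_{j-1}.
\]
By \eqref{K2}, and since $b^\cl$ commutes with $b^\qu$, the bracket equals $\big(e^{i\eta b^\qu(U_j)}+m(U_j)+O_\epsilon(n^{-3/2})\big)E$. Let
\[
\xi_j=J_{j-1}^*\,\eta b^\qu(U_j)\,J_{j-1}=O_\epsilon(n^{-1/2}).
\]
This martingale difference lies in $\cR_k'$, so it commutes with $Z_{j-1}(k)$. Hence
\begin{equation}\label{Yrec}
Y_j=\big(1+i\xi_j-\tfrac12\xi_j^2+m_j+O_\epsilon(n^{-3/2})\big)Y_{j-1},
\end{equation}
where $m_j=O_\epsilon(1/n)$ is a martingale difference.

\emph{Step 2: the second order terms.} Let $\Delta=\frac12\D^\qu_k(\eta)\ge0$ and $x=\frac12\E(\eta b^\qu)^2$. Then $\E(\frac12\xi_j^2|\cF_{j-1})=\pi_k^{(j-1)}x$ and $P_kx=\Delta$. By \eqref{gordin} and \eqref{Yrec},
\[
Y_j-e^{-\Delta}Y_{j-1}=\big(i\xi_j+u_j-u_{j-1}+m_j'+O_\epsilon(n^{-3/2})\big)Y_{j-1},
\]
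where $u_j$ and $m_j'$ are $O_\epsilon(1/n)$ and $m_j'$ is a martingale difference. Multiply on the left by $e^{-(n-j)\Delta}$ and sum over $j\le n$. The left side becomes $Y_n-e^{-n\Delta}E$, which is $\cY_n+O_\epsilon(n^{-1/2})$ by \eqref{rec}.

On the right, the terms $u_j-u_{j-1}$ contribute $O_\epsilon(n^{-1/2})$ after a summation by parts, because $Y_j-Y_{j-1}$ and $1-e^{-\Delta}$ are $O_\epsilon(n^{-1/2})$. By Burkholder's inequality, the terms $m'_j$ contribute at most $c_{p,R}\,\epsilon^{-M}n^{-1/2}$ in $L^p$. The complement of $\cO_\epsilon$ has measure at most $c\epsilon^\alpha$, and $\|\cY_n\|\le2$. Therefore
\begin{equation}\label{reduce}
\Big\|\int\tr(f\cY_n)\,dk-i\sum_{j=1}^n\zeta_j\Big\|_p\le c_{p,R}\big(\epsilon^\alpha+\epsilon^{-M}n^{-1/2}\big),
\end{equation}
where
\[
\zeta_j=\int_{\cO_\epsilon}\tr(g_j\xi_j)\,dk,\qquad g_j=Y_{j-1}\,f\,e^{-(n-j)\Delta}.
\]
The matrix $g_j$ is $\cF_{j-1}$-measurable, $\|g_j\|\le1$, and $g_{j+1}-g_j=O_\epsilon(n^{-1/2})$. The $\zeta_j$ are martingale differences of size $O_\epsilon(n^{-1/2})$.

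\emph{Step 3: decorrelation of momenta.} Cut $\{1,\dots,n\}$ into at most $2n/L$ consecutive blocks of length at most $L=\lceil n^{1/3}\rceil$. Consider a block $B=\{l+1,\dots,l+L'\}$. For $j\in B$, define $\zeta_j'$ like $\zeta_j$ but with $g_{l+1}$ in place of $g_j$. Then $\zeta_j-\zeta_j'=O_\epsilon(L/n)$. Put
\[
g=J_l\,g_{l+1}J_l^*,\qquad x_{k,k'}=\E\big(\eta b^\qu(U,k)\otimes\eta b^\qu(U,k')\big)=O_\epsilon(1/n).
\]
Since $\xi_j$ is Hermitian and the steps are independent,
\[
\sum_{j\in B}\E\big(|\zeta_j'|^2\big|\cF_l\big)=\iint_{\cO_\epsilon^2}\tr\Big[\big(g(k)\otimes g(k')^*\big)\sum_{j=0}^{L'-1}T_{k,k'}^j\,x_{k,k'}\Big]dk\,dk' .
\]
By Lemma \ref{pers}(ii), $x_{k,k'}$ is orthogonal to the invariant vectors for almost all $(k,k')$. By \eqref{cesaro}, the inner sum then has norm at most $2L^{1-\alpha}\|G_{k,k'}\|^\alpha|x_{k,k'}|$. So $Q_B=\sum_{j\in B}|\zeta_j|^2$ satisfies
\[
\E(Q_B|\cF_l)=O_\epsilon\big(L^{1-\alpha}/n+L^3/n^2\big),\qquad Q_B=O_\epsilon(L/n).
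\]
Sum over the blocks and apply Burkholder's inequality to the differences $Q_B-\E(Q_B|\cF_l)$. This yields
\[
\Big\|\sum_{j=1}^n|\zeta_j|^2\Big\|_p\le c_{p,R}\,\epsilon^{-M}\Big(L^{-\alpha}+\frac{L^2}n+\sqrt{\frac Ln}\Big)\le c'_{p,R}\,\epsilon^{-M}n^{-\alpha/3}.
\]
A second application gives $\|\sum_j\zeta_j\|_p\le c_{p,R}\,\epsilon^{-M}n^{-\alpha/6}$.

Now take $\epsilon=n^{-\alpha/(12M)}$. The condition $|\eta|\le c_0\epsilon$ holds for large $n$, and \eqref{reduce} proves the claim with $2\delta=\alpha^2/(12M)$.
\end{proof}

\subsection{The limit theorem}

For $z\in\cZ$, define a probability measure $\nu_z$ on $\R^d$, and define $\overline\nu$, by
\begin{equation}\label{nuz}
\hat\nu_z(y)=\int\tr\Big(\rho(k)\,e^{iyz(k)-\frac12\D_k^\qu(y)}\Big)dk,\qquad
\hat{\overline\nu}(y)=\int\tr\Big(\rho(k)\,e^{-\frac12\D_k(y)}\Big)dk .
\end{equation}
The matrices in the exponents belong to $\cA_k$ and can be diagonalized together. So these measures are mixtures of Gaussian laws, possibly degenerate.

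\begin{thm}\label{main}
Consider any law of i.i.d.\ steps of bounded degree and any initial density matrix $\rho_0$.

(a) Suppose $\lambda$ is not a point mass. Then, almost surely, no centering $x_n(\omega)$ makes the laws of $(X_n-x_n)/\sqrt n$ tight.

(b) Suppose $\lambda$ is the point mass at $v$, and let $\nu^\omega_n$ be the law of $(X_n-nv)/\sqrt n$ under $W^\omega(n)$. Then, almost surely, for every $R>0$,
\begin{equation}\label{quenched}
\sup_{y\in\R^d,\ |y|\le R}\big|\hat\nu_n^\omega(y)-\hat\nu_{Z_n/\sqrt n}(y)\big|\longrightarrow0 .
\end{equation}
If $\rho_0$ is finitely supported, the left side is almost surely $O(n^{-\delta})$. In all cases the random measure $\nu_n^\omega$ converges in law to $\nu_Z$, and $\E\nu_n^\omega$ converges weakly to $\overline\nu$.
\end{thm}

\begin{rem}
Under Assumption S, $P_kx=\frac1N\tr x$, so $V=\overline r$ and (b) applies. The last assertion is then \eqref{joye}. The version at time $[tn]$ stated in \cite{J} follows on replacing $n$ by $[tn]$ and $y$ by $y\sqrt{[tn]/n}$. By (a), the hypothesis of (b) cannot be weakened. We have not tried to optimize $\delta$.
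\end{rem}

\begin{proof}
(a) Tightness would force every limit law of $X_n/n$ to be a point mass, contrary to Proposition \ref{ball}.

(b) The hypothesis means that $E(k)\rho(k)=\rho(k)$ almost everywhere. Choose $c_1$ such that $|Z_n|\le c_1n$ for all $n$ and $\omega$. For a bounded matrix function $f$, consider
\[
\Gamma_n(y,z)=\int\tr\big(f(k)\,e^{iyz(k)}\,\cY_n(k,y)\big)dk,\qquad|y|\le R,\quad z\in\cZ,\ |z|\le c_1\sqrt n .
\]
The integrand is bounded, and it is Lipschitz in $(y,z)$ with constant $c\sqrt n\,|\chi(k)|^{-M}$. Using $\min(1,t)\le t^{\alpha/M}$, we get
\[
|\Gamma_n(y,z)-\Gamma_n(y',z')|\le c\,\big(\sqrt n\,|(y,z)-(y',z')|\big)^{\alpha/M}.
\]
As $\cZ$ is finite dimensional, there are a constant $A$ and a deterministic set of $O(n^A)$ points on which the maximum of $|\Gamma_n|$ is within $n^{-\delta}$ of $\sup|\Gamma_n|$. By Proposition \ref{key} and Markov's inequality, this maximum exceeds $n^{-\delta}$ with probability $O(n^{A-p\delta})$. For large $p$ this is summable, so almost surely $\sup|\Gamma_n|=O(n^{-\delta})$.

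Since $\sup|\Gamma_n|\le2N\int\|f\|\,dk$, approximation shows that $\sup|\Gamma_n|\to0$ almost surely for every integrable $f$. Take $f=\rho$ and $z=Z_n/\sqrt n$. By Lemma \ref{init}, $\Gamma_n(y,z)$ is then the difference in \eqref{quenched}, up to an error $o(1)$ that is $O(n^{-1/2})$ for finitely supported $\rho_0$. This proves \eqref{quenched} and the rate.

Weak convergence of probability measures is equivalent to locally uniform convergence of their characteristic functions, and $z\mapsto\nu_z$ is continuous. So \eqref{quenched} and Lemma \ref{clas} give the convergence in law. Finally $\E\hat\nu_Z=\hat{\overline\nu}$ by Lemma \ref{clas} and \eqref{split}.
\end{proof}

\section{Almost Sure Convergence}\label{as}

\begin{thm}\label{crit}
Suppose $\lambda$ is a point mass. If $\D_k^\cl(y)\rho(k)=0$ for all $y$ and almost all $k$, then $\nu_n^\omega\to\overline\nu$ almost surely. Otherwise, almost surely, $\nu_n^\omega$ does not converge.
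\end{thm}
\begin{proof}
By Lemma \ref{clas}, the condition is equivalent to $z_i(k)\rho(k)=0$ almost everywhere, for all $z\in\cZ$ and all $i$. If it holds, every $\nu_z$ equals $\overline\nu$, and \eqref{quenched} gives the convergence.

Conversely, suppose $\nu_z=\nu_0$. Taking real parts in \eqref{nuz} gives
\[
\int\tr\big(\rho(k)\,(1-\cos yz(k))\,e^{-\D^\qu_k(y)/2}\big)dk=0 .
\]
The integrand is nonnegative, so $(1-\cos yz(k))\rho(k)=0$ for almost all $k$ and all rational $y$. Letting $y\to0$ gives $z_i(k)\rho(k)=0$. So if the condition fails, the measures $\nu_z$ are not all equal. By \eqref{quenched} and Lemma \ref{clas}, almost surely each of them is a limit point of $\nu^\omega_n$.
\end{proof}

\subsection{Primitive coins}

Call a family of unitaries on $\C^N$ \emph{primitive} if there is no orthogonal decomposition of $\C^N$ into two or more nonzero subspaces that are permuted by every member of the family.

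\begin{lem}\label{open}
For any family of steps $U$, the set of $k$ at which the matrices $U(k)$ form a primitive family is open. At such a $k$, let $\cA\subset M_N$ be a subspace of commuting matrices that is stable under adjoints and under all maps $x\mapsto U(k)^*xU(k)$. Then $\cA\subset\C1$.
\end{lem}
\begin{proof}
Suppose there are permuted decompositions at points $k_l\to k$. Along a subsequence, the number of summands is constant and the projectors converge. For each $U$, some permutation occurs for infinitely many $l$, and $U(k)$ permutes the limiting projectors in the same way. This proves the first claim. For the second, the joint eigenspaces of $\cA$ are permuted by all $U(k)$, so there is only one.
\end{proof}

\begin{thm}\label{prim}
Consider a coined walk. Suppose that the coins in the support of the law form a primitive family or, more generally, that the matrices $S(k_0)C$ do for one $k_0$. Then $V=\overline r$ and, for every $\rho_0$, almost surely and locally uniformly in $y\in\R^d$,
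\[
e^{-i\sqrt n\,\overline ry}\,\Phi_n^\omega(y/\sqrt n)\longrightarrow\int e^{-\frac12\langle y|\D(k)y\rangle}\tr\rho(k)\,dk,\qquad\D_{ij}(k)=\tfrac1N\E\tr(b_ib_j).
\]
\end{thm}
\begin{proof}
By Lemma \ref{open}, $\cA_k=\C1$ for $k\in\cO$ near $k_0$. So $V$, $b^\cl$ and $\D_k(y)$ are scalar on an open set and, being rational, on all of $\cO$. The maps $P_k$ and $\Pi_k$ preserve traces, and $\tr a_i=N\overline r_i$ for every coin. Hence $V=\overline r$ and $b^\cl=\frac1N\tr b=0$. Theorem \ref{crit} applies.
\end{proof}

\begin{rem}
A pair $C_1,C_2$ is primitive if only scalars commute with both $C_1^{N!}$ and $C_2^{N!}$. The failure of this property is a real analytic condition on the connected manifold $U(N)^2$. It does not hold identically, as one sees by taking $N!$-th roots of an irreducible pair. So Theorem \ref{prim} applies whenever the support contains a pair from an open set of full Haar measure.
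\end{rem}

\subsection{Moments}

Under Assumption S, $G_k$ is continuous on $\T^d$ and so $h$ is bounded. The next result therefore applies in the setting of the main theorem of \cite{J}.

\begin{prop}\label{mom}
Suppose $V\equiv v$, $h$ is bounded and $\rho_0$ is finitely supported. Then \eqref{quenched} holds with $\C^d$ in place of $\R^d$. Consequently, almost surely, the difference between any moment of $\nu_n^\omega$ and the same moment of $\nu_{Z_n/\sqrt n}$ tends to zero. If also $\D^\cl_k(y)\rho(k)\equiv0$, all moments of $\nu^\omega_n$ converge almost surely to those of $\overline\nu$.
\end{prop}
\begin{proof}
Let $y\in\C^d$, $\eta=y/\sqrt n$ and $w=1+i\eta h(k)$, with $n$ large. Uniformly in $k\in\cO$,
\[
e^{-i\eta v}\,U(k)^*w\,U(k+\eta)\,w^{-1}=1+i\eta b(U,k)+O(1/n).
\]
Since $\E b=0$, the matrices $H_j=e^{-ij\eta v}J_j(k)^*wJ_j(k+\eta)w^{-1}$ satisfy $\E|H_j|^2\le(1+c/n)\E|H_{j-1}|^2$. So $\E\|e^{-in\eta v}J_n(k+\eta)\|$ is bounded. Formula \eqref{char} holds here for complex $\eta$, and shows that $\E|\hat\nu_n^\omega(y)|$ is bounded in $n$. Taking $y$ imaginary, we find $\sup_n\E\int e^{t|x|}d\nu_n^\omega<\infty$ for every $t$.

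As $b$ is bounded, so are $\D^\qu$ and the elements of $\cZ$. Hence $|\hat\nu_z(y)|\le ce^{c|z|}$ for $y$ in a complex ball. By Azuma's inequality, $Z_n/\sqrt n$ has bounded exponential moments.

Let $\varphi_n=\hat\nu_n^\omega-\hat\nu_{Z_n/\sqrt n}$, an entire function. By these bounds and Jensen's inequality, the supremum of $|\varphi_n|$ on any complex ball is bounded in every $L^p(\P)$. So it is almost surely $O(n^\kappa)$ for every $\kappa>0$. On real balls it is $O(n^{-\delta})$ by Theorem \ref{main}. Consider the subharmonic function $t\mapsto\log|\varphi_n(\operatorname{Re}y+t\operatorname{Im}y)|$ on the half disc $\{|t|<2,\ \operatorname{Im}t>0\}$, and let $\vartheta>0$ be the harmonic measure of $[-2,2]$ seen from $t=i$. Then $|\varphi_n(y)|=O(n^{-\vartheta\delta+(1-\vartheta)\kappa})$, locally uniformly in $y$. Choose $\kappa$ small. The statements on moments follow from Cauchy's formula.
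\end{proof}

\section{Examples}\label{ex}

Let $d=1$, $N=2$ and $S(k)=\operatorname{diag}(e^{ik},e^{-ik})$. We identify coins that differ by a phase. Two cases are already understood: a single coin \cite{Ko,GJS}, and coins that are all diagonal or antidiagonal, for which the walk reduces to a classical Markov chain \cite{J}. Among the remaining laws there is exactly one exceptional family.

\begin{thm}\label{line}
Suppose the support contains at least two coins, not all of them diagonal or antidiagonal. Then for every $\rho_0$, $\lambda$ is the point mass at $0$, and $\nu^\omega_n$ converges almost surely except in the following case: there are exactly two coins $C$ and $C'$, with $C$ antidiagonal and $\tr(C^*C')=0$.

In that case $\nu_n^\omega$ diverges almost surely. It converges in law to the image of $\lambda'$ under the random dilation $x\mapsto\sqrt{p/(1-p)}\,\gamma x$. Here $\lambda'$ is the ballistic limit law for the constant coin $C'$, $p$ is the probability of $C'$, and $\gamma$ is a standard Gaussian variable.
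\end{thm}
\begin{proof}
By Theorem \ref{prim}, we may assume that primitivity fails at every $k$. Unitaries act as rotations of the Bloch sphere, and orthogonal decompositions of $\C^2$ correspond to lines through its center. So for each $k\in[0,\pi/2)$, some line $\ell(k)$ is preserved by all $S(k)C$.

Suppose $\ell(k)=\ell(k')$ with $k\neq k'$. This line is preserved by $S(k-k')$, a rotation about the vertical axis by an angle outside $\pi\Z$, so it is vertical. Then all coins are diagonal or antidiagonal, which is excluded. Hence the lines $\ell(k)$ are distinct.

For two distinct coins, the rotation $B=C^*C'$ preserves all these lines. So it is a half turn whose axis is orthogonal to all of them but at most one. This determines $B$. Therefore there are exactly two coins, and $\tr B=0$. For infinitely many $k$, $B$ reverses $\ell(k)$, so one of $S(k)C$, $S(k)C'$ reverses it too and is traceless. Thus one coin, say $C$, has $\tr(S(k)C)=0$ for infinitely many $k$, and is antidiagonal.

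Now consider this case, and let $U=SC$ and $U'=SC'=UB$. Both $U^2$ and $B^2$ are constant scalars, so $U'U=UU'^{-1}$ up to a phase. Up to a phase, therefore, $J_n=U^{e_n}U'^{m_n}$ with $e_n\in\{0,1\}$. The coin $C$ flips $e_n$, and the coin $C'$ adds $(-1)^{e_n}$ to $m_n$. The sequence $m_n+\frac p{2(1-p)}(-1)^{e_n}$ is a martingale with bounded increments of conditional variance $p/(1-p)$. So $m_n/\sqrt n$ converges in law to $\sqrt{p/(1-p)}\,\gamma$.

By \eqref{defs}, the constant walks $U'$ and $U'^{-1}$ have opposite velocities. So by Proposition \ref{ball}, the law of $X/m$ after applying $U'^m$ tends to $\lambda'$ as $m\to\pm\infty$. The factor $U^{e_n}$ moves the walker by at most one site. This gives the stated limit in law, and shows that $\lambda$ is the point mass at $0$.

Finally, $C'$ is not antidiagonal. The eigenvalues of $U'(k)$ are a constant times $e^{\pm i\phi(k)}$, with $\cos\phi(k)=|C'_{11}|\cos(k+k_1)$ for some $k_1$. So its velocities $\pm\phi'(k)$ are nonzero almost everywhere, and the limit is not deterministic. Theorem \ref{crit} gives the almost sure divergence.
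\end{proof}

For instance, take $C=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and the Hadamard coin $C'=H=(\sigma_x+\sigma_z)/\sqrt2$, where $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices. A typical realization started at the origin displays Konno's two peaked profile \cite{Ko}, on a random scale of order $\sqrt n$. By contrast, the example with three coins in \cite[Section 3]{J} converges almost surely.

\medskip
Next, let the coins be $1$ and $H$, each with probability $1/2$. Then $\E a=H/\sqrt2$ and $T_kH=\cos^2k\;H$, so Assumption S fails at $k=0$. From \eqref{defs},
\[
V=0,\qquad h=\frac{H}{\sqrt2\,\sin^2k},\qquad b=\pm(\sigma_z-\sigma_x+\cot k\;\sigma_y),\qquad\D_k(y)=\Big(1+\frac1{\sin^2k}\Big)y^2 .
\]
By Theorems \ref{line} and \ref{crit}, a walker started at the origin satisfies, almost surely,
\[
\Phi_n^\omega(y/\sqrt n)\longrightarrow\int e^{-\frac{y^2}2(1+\sin^{-2}k)}\,dk=e^{-y^2/2}\operatorname{erfc}\big(|y|/\sqrt2\big).
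\]
The limit law has infinite absolute first moment, because $\int|\sin k|^{-1}dk=\infty$. So the bulk of the distribution spreads like $\sqrt n$, while the mean of $|X_n|/\sqrt n$ tends to infinity. In particular, the boundedness of $h$ cannot simply be dropped from Proposition \ref{mom}.

\section{Generalization}\label{mark}

Let $(s_n)_{n\ge0}$ be an irreducible Markov chain on $\{1,\dots,\Lambda\}$, with transition matrix $Q$, stationary law $p$ and fixed initial state $s_0$. A random initial state is handled by conditioning. Let $U_n=U^{(s_n)}$, for given steps $U^{(1)},\dots,U^{(\Lambda)}$. Because Theorem \ref{main} has no irreducibility hypothesis, we can store the state of the chain in the coin space.

\begin{thm}
For every $\rho_0$, the law of $X_n/n$ converges almost surely to a deterministic measure $\lambda$. If $\lambda$ is the point mass at $v$, then $\nu_n^\omega$ converges in law to a random mixture of Gaussians, and $\E\nu_n^\omega$ converges to a mixture of centered Gaussians.

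Suppose the walk is coined, and the products of coins along the closed paths of positive probability from $s_0$ to $s_0$ form a primitive family. Then $\lambda$ is the point mass at $\overline r$, and $\nu_n^\omega$ converges almost surely to a deterministic limit.
\end{thm}
\begin{proof}
The matrix $\tilde Q(s,s')=p(s)Q(s,s')+(1-p(s))\delta_{ss'}$ is irreducible and doubly stochastic. By the Birkhoff--von Neumann theorem, there is a random permutation $\beta$ with $\P(\beta(s)=s')=\tilde Q(s,s')$. Given $\beta$, declare each $s$ \emph{active} with probability $p(s)Q(s,\beta(s))/\tilde Q(s,\beta(s))$. Inactive states are fixed by $\beta$. Define a random step on $\C^\Lambda\otimes\C^N\otimes l^2(\Z^{d+1})$ by
\[
\tilde U(k,\kappa)=\sum_{s\text{ active}}|\beta(s)\rangle\langle s|\otimes e^{i\kappa}U^{(\beta(s))}(k)+\sum_{s\text{ inactive}}|s\rangle\langle s|\otimes1 .
\]
Run i.i.d.\ copies of this step from the state $\rho_0$, with label $s_0$ and last coordinate $0$. Tildes refer to this walk.

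The label follows the chain $\tilde Q$, and its active moves form a copy of $(s_n)$. The number $n_m$ of active moves up to time $m$ satisfies $n_m/m\to1/\Lambda$ almost surely. At the time $m_n$ of the $n$-th active move, the position has the quantum mechanical law of $(X_n,n)$. So Proposition \ref{ball} gives the first claim. It also shows that if $\lambda$ is the point mass at $v$, then $\tilde\lambda$ is the point mass at $(v,1)/\Lambda$. In that case
\begin{equation}\label{lift}
\hat\nu_n^\omega(y)=\hat{\tilde\nu}^\omega_{m_n}\big(\sqrt{m_n/n}\;(y,-vy)\big).
\end{equation}
Since $m_n/n\to\Lambda$, the invariance principle in Lemma \ref{clas} shows that $\tilde Z_{m_n}/\sqrt{m_n}$ converges in law to $\tilde Z$. By \eqref{quenched}, $\nu_n^\omega$ converges in law to the measure with characteristic function $\hat{\tilde\nu}_{\tilde Z}(\sqrt\Lambda\,(y,-vy))$. The statement on averages follows as before.

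Now assume the primitivity condition. Block diagonal matrices form an invariant subspace, so $\tilde V$ and $\tilde Z_m$ are block diagonal. The $s_0$ blocks of the block diagonal elements of $\tilde\cA_{(k,\kappa)}$ form a commuting space. It is stable under adjoints, and under conjugation by the products of the $U^{(s)}(k)$ along closed paths. By Lemma \ref{open} at $k=0$ and rationality, the $s_0$ blocks of $\tilde V$ and $\tilde Z_m$ are scalars, which we call $\tilde V^0$ and $\tilde Z_m^0$. Summing \eqref{defs} along the trajectory gives
\[
-i\tilde J_m^*\partial\tilde J_m=m\tilde V+\tilde Z_m+\sum_{j\le m}\tilde J_{j-1}^*\tilde b^\qu(\tilde U_j)\tilde J_{j-1}+\tilde h-\tilde J_m^*\tilde h\tilde J_m .
\]
Take the normalized trace of the $s_0$ block. The projectors $|s\rangle\langle s|\otimes1$ span a representation that does not depend on the momentum, so they lie in $\tilde\cR_{(k,\kappa)}$ and the sum drops out. At each momentum in $\tilde\cO$ we are left with
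\[
n_m(\overline r,1)=m\tilde V^0+\tilde Z^0_m+O(1).
\]
Dividing by $m$ gives $\tilde V^0=(\overline r,1)/\Lambda$. The initial state lives in the $s_0$ block, so $\lambda$ is the point mass at $\overline r$. The same identity shows that $(y,-\overline ry)\tilde Z_m^0$ is bounded in $m$. By \eqref{quenched}, \eqref{lift} and dominated convergence, $\hat\nu_n^\omega(y)$ converges almost surely, for all $y$, to the deterministic limit $\hat{\tilde\nu}_0(\sqrt\Lambda\,(y,-\overline ry))$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACM} A.~Ahlbrecht, C.~Cedzich, R.~Matjeschk, V.~B.~Scholz, A.~H.~Werner, R.~F.~Werner, Asymptotic behavior of quantum walks with spatio-temporal coin fluctuations, \emph{Quantum Inf. Process.} 11 (2012); arXiv:1201.4839.
\bibitem{AVWW} A.~Ahlbrecht, H.~Vogts, A.~H.~Werner, R.~F.~Werner, Asymptotic evolution of quantum walks with random coin, \emph{J. Math. Phys.} 52 (2011), 042201; arXiv:1009.2019.
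\bibitem{BS} E.~Bolthausen, A.-S.~Sznitman, On the static and dynamic points of view for certain random walks in random environment, \emph{Methods Appl. Anal.} 9 (2002).
\bibitem{EO} A.~Erschler, N.~Ozawa, Finite-dimensional representations constructed from random walks, \emph{Comment. Math. Helv.} 93 (2018); arXiv:1609.08585.
\bibitem{EK} S.~N.~Ethier, T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{G} M.~I.~Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.
\bibitem{GJS} G.~Grimmett, S.~Janson, P.~F.~Scudo, Weak limits for quantum random walks, \emph{Phys. Rev. E} 69 (2004), 026119.
\bibitem{HH} P.~Hall, C.~C.~Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{HJ} E.~Hamza, A.~Joye, Correlated Markov quantum walks, \emph{Ann. Henri Poincar\'e} 13 (2012); arXiv:1110.4862.
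\bibitem{J} A.~Joye, Random time-dependent quantum walks, \emph{Commun. Math. Phys.} 307 (2011), 65--100; arXiv:1010.4006.
\bibitem{JM} A.~Joye, M.~Merkli, Dynamical localization of quantum walks in random environments, \emph{J. Stat. Phys.} 140 (2010); arXiv:1004.4130.
\bibitem{Ko} N.~Konno, A new type of limit theorems for the one-dimensional quantum random walk, \emph{J. Math. Soc. Japan} 57 (2005); arXiv:quant-ph/0206103.
\bibitem{KBH} J.~Ko\v s\'ik, V.~Bu\v zek, M.~Hillery, Quantum walks with random phase shifts, \emph{Phys. Rev. A} 74 (2006), 022310.
\bibitem{Q} A.~C.~Quillen, Quantum random walks on d-regular graphs with Haar-random coin operators, arXiv:2607.04584.
\bibitem{W} A.~Weil, Remarks on the cohomology of groups, \emph{Ann. of Math.} 80 (1964), 149--157.
\end{thebibliography}
\end{document}
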